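# A short proof of Kazdan's deformation theorem on manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cruz and Silva Santos proved that a metric with nonnegative scalar curvature, mean convex boundary and nonzero Ricci tensor is uniformly equivalent to a metric with positive scalar curvature and mean convex boundary. We give a short proof that uses no eigenvalues and no case distinctions. The new metric is $(1+tw)^{4/(n-2)}(g-t\chi\operatorname{Ric}_g)$, where $\chi$ is a cutoff function and $w$ is a bounded function independent of $t$.

## 1. Introduction

Throughout, $(M^n,g)$ is a connected smooth Riemannian manifold with $n\ge3$. It need not be compact or complete, and its boundary may be empty or noncompact. The boundary is part of $M$: smooth functions are smooth up to $\partial M$, and compact sets may meet $\partial M$. We write $R$ for the scalar curvature, $\nu$ for the outward unit normal, $H=\operatorname{div}_{\partial M}\nu$ for the mean curvature, and $\Delta=\operatorname{div}\nabla$. Unlabelled operators, norms and integrals refer to $g$.

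We reprove the following result.

**Theorem A** (Cruz–Silva Santos [4, Theorem 1.1]). *Suppose that $R_g\ge0$, $H_g\ge0$ and $\operatorname{Ric}_g\not\equiv0$. Then $M$ has a metric $\hat g$ such that:*

1. *$R_{\hat g}>0$ everywhere;*
2. *$H_{\hat g}\ge0$, and $H_{\hat g}\equiv0$ if $H_g\equiv0$;*
3. *$c_1g\le\hat g\le c_2g$ for some constants $c_1,c_2>0$.*

*Moreover, $\hat g$ is complete if and only if $g$ is.*

### Previous work

For closed manifolds the result goes back to Bourguignon and Kazdan–Warner; see [9]. Kazdan [8] proved it for complete manifolds without boundary. Versions for compact manifolds with boundary are due to Cruz–Vitório [6] and Carlotto–Li [3]. The general statement is in [4]; see also the earlier preprint [5].

The proof in [4] adapts Kazdan's. It separates three cases: $R_g$ or $H_g$ is positive somewhere; both vanish and $M$ is compact; both vanish and $M$ is noncompact. The second case is quoted from [3, 6]. The third takes four steps.

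- Perturb $g$ to $g-t\chi\operatorname{Ric}_g$, and differentiate the first eigenvalue of the conformal Laplacian on a bounded domain with mixed boundary conditions.
- Use the eigenvalues of an exhaustion of $M$ to prove a global weighted inequality [4, Lemma 2.1].
- Solve a Schrödinger equation for the perturbed metric, and show by the maximum principle that the solution is positive [4, Lemma 2.2].
- Modify the solution nonlinearly to bound it above and away from zero, while keeping it a strict supersolution [4, Theorem 2.3].

Recent treatments of this deformation and its variants still follow Kazdan's spectral method; see [11, §2], [12, Proposition 5.2] and [13, §8].

### What is new

The contribution of this note is the proof. We linearize in $t$ *before* solving any equation, and seek a conformal factor of the form $1+tw$. The problem becomes one linear inequality, $\Delta w<f$, for the Laplacian of the original metric. If $w$ is bounded, positivity and two-sided bounds for $1+tw$ are automatic for small $t$. The linearization is exact outside the support of $\chi$, so there is no error to control at infinity.

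The four steps above thus reduce to one lemma, proved in Section 3 by the Riesz representation theorem and a convergent sum. We need no spectral perturbation theory, mixed boundary problem, Schrödinger equation, strong maximum principle or nonlinear modification. All cases are treated at once.

The argument gives an explicit and slightly stronger statement, with no sign assumption on either curvature.

**Theorem B.** *Suppose that $\operatorname{Ric}_g\not\equiv0$. Then there are $\chi\in C_c^\infty(M\setminus\partial M)$, a bounded $w\in C^\infty(M)$ and a constant $C$ such that, for all sufficiently small $t>0$,*
$$
\hat g_t=(1+tw)^{\frac4{n-2}}\,(g-t\chi\operatorname{Ric}_g)
$$
*is a Riemannian metric and*

1. $R_{\hat g_t}>(1+tw)^{-\frac4{n-2}}R_g$ *on* $M$;
2. $H_{\hat g_t}=(1+tw)^{-\frac2{n-2}}H_g$ *on* $\partial M$;
3. $(1-Ct)\,g\le\hat g_t\le(1+Ct)\,g$ *on* $M$.

**Proof of Theorem A from Theorem B.** Take $\hat g=\hat g_t$ with $t$ small and $Ct\le\frac12$. Each item of Theorem B gives the corresponding item of Theorem A. By item 3 the two distance functions are bi-Lipschitz equivalent, so one is complete if and only if the other is. ∎

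### Credit for the ingredients

The perturbation $-\chi\operatorname{Ric}_g$ is the one used in [8] and [4]. Correcting a perturbation conformally by the solution of a fixed linear problem is familiar on compact manifolds; Brendle, Marques and Neves [2] do this on the hemisphere. Steps 1 and 2 of our lemma are the classical Dirichlet principle with a truncation. A rapidly convergent sum, as in our Step 3, is used to construct the weight in [4, Lemma 2.1].

## 2. Standard facts

Apart from basic Hilbert and Sobolev space theory, we use only the following local facts.

**Poincaré inequality.** By a *cell* we mean a coordinate ball, or a coordinate half-ball at the boundary, whose closure is compact in its chart. Cells are open in $M$. If $U$ is a cell and $v_U$ is the mean of $v\in H^1(U)$, then
$$
\|v-v_U\|_{L^2(U)}\le C_U\|\nabla v\|_{L^2(U)}. \tag{1}
$$

**Local elliptic regularity** [10, Theorems 4.16 and 4.18]. Let $\rho\in C^\infty(M)$ and $v\in H^1_{\rm loc}(M)$ satisfy $\int_M\langle\nabla v,\nabla\psi\rangle=-\int_M\rho\psi$ for all $\psi\in C_c^\infty(M)$. Then $v\in C^\infty(M)$, $\Delta v=\rho$ on $M$, and $\partial_\nu v=0$ on $\partial M$.

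**Variation of scalar curvature** [1, Theorem 1.174]. For a symmetric 2-tensor $h$,
$$
\frac{d}{dt}\Big|_{t=0}R_{g+th}=\operatorname{div}(\operatorname{div}h-d\operatorname{tr}h)-\langle\operatorname{Ric}_g,h\rangle. \tag{2}
$$

**Conformal change** (see [7]). Put $a=\frac{4(n-1)}{n-2}$. If $\gamma$ is a metric, $u>0$ and $\hat\gamma=u^{4/(n-2)}\gamma$, then
$$
u^{\frac{n+2}{n-2}}R_{\hat\gamma}=R_\gamma u-a\Delta_\gamma u,
\qquad
u^{\frac n{n-2}}H_{\hat\gamma}=H_\gamma u+\frac a2\,\partial_{\nu_\gamma}u. \tag{3}
$$

## 3. The linear inequality

**Lemma.** *If $f\in C_c^\infty(M)$ and $\int_Mf>0$, then there is a bounded $w\in C^\infty(M)$ with*
$$
\Delta w<f\ \text{ on }M,\qquad \partial_\nu w=0\ \text{ on }\partial M.
$$

**Proof.** *Step 1. For $\rho\in C_c^\infty(M)$ with $\int_M\rho=0$, we solve $\Delta v=\rho$, $\partial_\nu v=0$.*

Let $D=\{v\in H^1_{\rm loc}(M):\nabla v\in L^2(M)\}$, and fix a cell $B$. If two cells $U,V$ meet, then (1) and the triangle inequality in $L^2(U\cap V)$ bound $|v_U-v_V|$ by a constant times $\|\nabla v\|_{L^2(M)}$. Since $M$ is connected, every cell is joined to $B$ by a finite chain of overlapping cells. Covering a compact set $S$ by finitely many cells, we obtain
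$$
\|v-v_B\|_{L^2(S)}\le C_S\|\nabla v\|_{L^2(M)}\qquad\text{for all }v\in D.
$$
Hence $D_0=\{v\in D:v_B=0\}$ is a Hilbert space with norm $\|\nabla v\|_{L^2(M)}$, and $\psi\mapsto\int_M\rho\psi$ is a bounded functional on it. The Riesz representation theorem gives $v\in D_0$ such that
$$
\int_M\langle\nabla v,\nabla\psi\rangle=-\int_M\rho\,\psi \tag{4}
$$
for all $\psi\in D_0$. Because $\int_M\rho=0$, neither side changes when a constant is added to $\psi$. So (4) holds for all $\psi\in D$. By elliptic regularity, $v$ is smooth, $\Delta v=\rho$ and $\partial_\nu v=0$.

*Step 2. This solution is bounded.*

Let $S$ be a nonempty compact set containing $\operatorname{supp}\rho$, and let $m=\max_S|v|$. The function $\psi=\max(v-m,0)$ lies in $D$ and vanishes on $S$. By (4),
$$
\int_M|\nabla\psi|^2=\int_M\langle\nabla v,\nabla\psi\rangle=0.
$$
So $\psi$ is constant, hence zero, and $v\le m$. The same argument applied to $-v$ gives $v\ge-m$.

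*Step 3. We average such solutions.*

Choose nonnegative functions $\varphi_1,\varphi_2,\ldots\in C_c^\infty(M)$ such that the open sets $\{\varphi_j>0\}$ cover $M$ and $\int_M\varphi_j=\int_Mf$ for every $j$. This is possible because $\int_Mf>0$. Steps 1 and 2 give bounded smooth functions $v_j$ with
$$
\Delta v_j=f-\varphi_j,\qquad\partial_\nu v_j=0.
$$
Let $S_j=\bigcup_{i\le j}\operatorname{supp}\varphi_i$ and set
$$
\varepsilon_j=\frac{c\,2^{-j}}{1+\sup_M|v_j|+\|v_j\|_{C^j(S_j)}},
$$
where $c>0$ is chosen so that $\sum_j\varepsilon_j=1$.

The series $w=\sum_j\varepsilon_jv_j$ converges uniformly on $M$, and $|w|\le c$. It also converges in every $C^k$ norm on each set $\{\varphi_i>0\}$. Thus $w$ is smooth, $\partial_\nu w=0$, and
$$
f-\Delta w=\sum_j\varepsilon_j\varphi_j>0\quad\text{on }M. \qquad ∎
$$

## 4. Proof of Theorem B

By continuity, $\operatorname{Ric}_g$ is nonzero at some interior point. Choose a smooth $\chi\ge0$ that is positive at that point and has compact support $K\subset M\setminus\partial M$. Put
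$$
g_t=g-t\chi\operatorname{Ric}_g,\qquad f=\frac{d}{dt}\Big|_{t=0}R_{g_t}.
$$
Then $f$ is supported in $K$. By (2) and the divergence theorem,
$$
\int_Mf=\int_M\chi\,|\operatorname{Ric}_g|^2>0.
$$
The Lemma, applied to $f/a$, gives a bounded smooth function $w$ with
$$
p:=f-a\Delta w>0\ \text{ on }M,\qquad\partial_\nu w=0\ \text{ on }\partial M.
$$
Set $u_t=1+tw$ and $\hat g_t=u_t^{4/(n-2)}g_t$.

*Uniform equivalence.* Both $w$ and $|\chi\operatorname{Ric}_g|$ are bounded on $M$. So for small $|t|$ we have $u_t>0$, and $g_t$ and $\hat g_t$ are metrics. The same bounds give item 3.

*Mean curvature.* Near $\partial M$ we have $g_t=g$, and $\partial_\nu u_t=0$ on $\partial M$. The second formula in (3) gives item 2.

*Scalar curvature.* By the first formula in (3),
$$
u_t^{\frac{n+2}{n-2}}R_{\hat g_t}-R_g\,u_t
=(R_{g_t}-R_g)\,u_t-a\,t\,\Delta_{g_t}w=:F_t.
$$
Item 1 says that $F_t>0$ on $M$.

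On the open set $M\setminus K$ we have $g_t=g$ and $f=0$. There $F_t=tp$ exactly, and this is positive for $t>0$.

It remains to consider $K$. The function $F_t(x)$ is smooth in $(t,x)$, with $F_0=0$ and $\partial_tF_t|_{t=0}=f-a\Delta w=p$. Since $K$ is compact, Taylor's theorem gives a constant $C'$ such that
$$
F_t\ge t\min_Kp-C't^2>0\quad\text{on }K
$$
for all sufficiently small $t>0$. This proves item 1. ∎

**Remark (connectedness).** Connectedness is implicit in [4, Theorem 1.1]; otherwise one could add a flat torus as a separate component. If $M$ is disconnected and no component is Ricci-flat, Theorem A still holds. Apply Theorem B to each component, choosing $t$ there so that $Ct\le\frac12$. This gives $\frac12g\le\hat g\le\frac32g$ on all of $M$.

## References

[1] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[2] S. Brendle, F. C. Marques and A. Neves, *Deformations of the hemisphere that increase scalar curvature*, Invent. Math. 185 (2011), 175–197.

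[3] A. Carlotto and C. Li, *Constrained deformations of positive scalar curvature metrics*, J. Differential Geom. 126 (2024); arXiv:1903.11772.

[4] T. Cruz and A. Silva Santos, *Curvature deformations on complete manifolds with boundary*, arXiv:2501.10855.

[5] T. Cruz, A. Silva Santos and F. Vitório, *Existence and obstructions for the curvature on compact manifolds with boundary*, arXiv:2204.03582.

[6] T. Cruz and F. Vitório, *Prescribing the curvature of Riemannian manifolds with boundary*, Calc. Var. Partial Differential Equations 58 (2019), Paper No. 124.

[7] J. F. Escobar, *Conformal deformation of a Riemannian metric to a scalar flat metric with constant mean curvature on the boundary*, Ann. of Math. 136 (1992), 1–50.

[8] J. L. Kazdan, *Deformation to positive scalar curvature on complete manifolds*, Math. Ann. 261 (1982), 227–234.

[9] J. L. Kazdan and F. W. Warner, *Prescribing curvatures*, Proc. Sympos. Pure Math. 27, Part 2, Amer. Math. Soc., 1975, 309–319.

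[10] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.

[11] G. Wang, J. Wang, Z. Xie and B. Zhu, *Scalar-mean rigidity theorem and Llarull's theorem for nonspin manifolds*, arXiv:2609.15907.

[12] J. You and H. Zhang, *Topological rigidity of contractible 3-manifolds and handlebody interiors under nonnegative scalar curvature*, arXiv:2607.25015.

[13] G. Zhu, *A Llarull type theorem on complete noncompact manifolds*, arXiv:2609.20498.
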